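\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\SPACE}{\mathrm{SPACE}}
\newcommand{\MIP}{\mathrm{MIP}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\VNS}{\mathcal{V}_{\mathrm{NS}}}
\newcommand{\Vsub}{\mathcal{V}_{\mathrm{subNS}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Simple Proof that Non-Signaling Proofs with Few Provers are in $\PSPACE$}
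\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holden and Kalai proved that non-signaling proofs with $k=O(\sqrt{\log n})$ provers and negligible soundness error exist only for languages in $\PSPACE$. The core of their argument is a multi-stage conversion of a relaxed strategy into a non-signaling one, which ends by invoking a theorem of Holmgren and Yang.

We replace this conversion, including the theorem it invokes, by two short steps. We delete every answer whose probability more than doubles when one more query is revealed, and we complete what remains by solving a triangular linear system. The only outside result we use is Ito's algorithm for two provers.

The simpler proof also gives better parameters. Completeness $1/2$ and soundness $\frac14(2k)^{-k}$ suffice for containment in $\SPACE(\poly(n,2^k))$, so the $\PSPACE$ bound extends to $k=O(\log n/\log\log n)$. A small example shows that the loss of $2^{\Theta(k\log k)}$ in the conversion is unavoidable.
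\end{abstract}

\section{Introduction}

The power of a multi-prover interactive proof ($\MIP$)~\cite{BGKW88} depends on what cheating provers are allowed to do. If each prover computes its answer from its own query, such proofs capture $\NEXP$~\cite{BFL91}. A \emph{non-signaling} strategy~\cite{PR94} has much more freedom. Its answers may depend on all the queries, provided that the joint distribution of the answers of each set of provers depends only on the queries sent to that set.

This notion comes from physics, where it contains all strategies based on entanglement. In computer science, proofs that withstand such strategies have led to delegation schemes~\cite{KRR14} and to space lower bounds for approximating linear programs, under complexity assumptions~\cite{KRR16}. These proofs use many provers, which makes it natural to ask:

\medskip
\emph{How many provers does a non-signaling proof need in order to go beyond $\PSPACE$?}

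\medskip\noindent
All proof systems in this paper have one round and a polynomial-time verifier.

\subsection{Prior Work}

With two provers, non-signaling proofs capture exactly $\PSPACE$. The protocol is due to Ito, Kobayashi and Matsumoto~\cite{IKM09} and the upper bound to Ito~\cite{Ito10}. With polynomially many provers they capture $\EXP$, by work of Kalai, Raz and Rothblum~\cite{KRR14}.

The work closest to ours is that of Holden and Kalai~\cite{HK20}. They showed that for some constants $c,d>0$, a $k$-prover $\MIP$ with non-signaling soundness $2^{-ck^2}$ and completeness $1-2^{-dk^2}$ can be decided in space $\poly(n,2^{k^2})$. They give two derivations, and both rest on one technical theorem: if a game has a \emph{sub-non-signaling} strategy (a relaxation due to Lancien and Winter~\cite{LW16}) of value $1-2^{-\Omega(k^2)}$, then it has a non-signaling strategy of value $2^{-O(k^2)}$. Their proof first builds a strategy that is non-signaling only on the queries that a modified verifier can ask. It then applies a theorem of Holmgren and Yang~\cite{HY19} to extend this strategy to all queries. We know of no other proof of their result.

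Jahanara, Koroth and Shinkar~\cite{JKS20} consider a related hypothesis, that certain almost non-signaling strategies are close to exactly non-signaling ones. The conversions in~\cite{HK20} and in this paper are of a weaker kind, since they retain only a small part of the success probability.

\subsection{Our Results}

We give a short proof of the Holden--Kalai theorem, in the following stronger form.

\begin{theorem}[Informal]\label{thm:intro:main}
A language that has a $k$-prover $\MIP$ with completeness $1/2$ and non-signaling soundness $\frac14(2k)^{-k}$ is in $\SPACE(\poly(n,2^k))$.
\end{theorem}

Since $\frac14(2k)^{-k}\geq 2^{-3k^2}$ and $1-2^{-k^2}\geq 1/2$, this contains their theorem, with $c=3$ and $d=1$. If $k=O(\log n/\log\log n)$ then $(2k)^k\leq\poly(n)$, so proofs with this many provers and negligible soundness error are in $\PSPACE$.

The main ingredient is the following rounding theorem.

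\begin{theorem}[Informal]\label{thm:intro:round}
Suppose that a strategy for a $k$-player game has value $v$. Suppose also that the answers of each set of players can be simulated from that set's queries, with average statistical errors that sum to $\delta$ over all sets. Then some non-signaling strategy has value at least $(2k)^{-k}(v-2k\delta)$.
\end{theorem}

The case $\delta=0$ gives the theorem of Holmgren and Yang used in~\cite{HK20}, with $(2k)^{-k}$ in place of $2^{-O(k^2)}$. The technical theorem of~\cite{HK20} also follows in a few lines (Corollary~\ref{cor:sub}).

Holden and Kalai ask whether sub-non-signaling value $1-2^{-\Omega(k)}$ implies non-signaling value $2^{-O(k)}$, which would extend the $\PSPACE$ bound to $O(\log n)$ provers. Section~\ref{sec:tight} shows that it does not. Whether the $\PSPACE$ bound itself holds for $O(\log n)$ provers is not settled here.

\section{Our Techniques}\label{sec:techniques}

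\subsection{Overview of Theorem~\ref{thm:intro:main}}

We use the prover reduction of~\cite{HK20}, which is a variant of the one in~\cite{BGKW88}. One prover receives all $k$ queries, and a second prover receives a random subset of them. Our only change is to the weights. The verifier almost always tests that the two provers agree, and only rarely runs the original test. Disagreement is then expensive enough to pay for the error term in Theorem~\ref{thm:intro:round}. As a result, the value of the two-prover game determines the original value up to a factor of $(2k)^k$, and Ito's algorithm finishes the proof.

\subsection{Overview of Theorem~\ref{thm:intro:round}}

Allow each player to abstain by answering~$*$. A non-signaling strategy is then specified by giving, for each set $S$ of players and each tuple of real answers $a_S$, the probability that $S$ answers $a_S$, as a function of the queries to $S$. These are the Collins--Gisin coordinates of the strategy~\cite{CG04}. Such numbers describe an actual strategy as soon as they decrease fast enough when players are added to $S$. One can arrange this by scaling down geometrically in $|S|$, provided that adding a player never increases the probability of $a_S$ by much. The use of $*$ and of geometric scaling comes from Step~2(b) of the proof in~\cite{HK20}. Our Step~2 is a version of that step, with a union bound in place of alternating sums.

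The difficulty is to meet the proviso. Holden and Kalai enforce exact monotonicity by successive greedy repairs, whose errors accumulate from each set to its supersets. They then discard some queries and equalize the abort probabilities, and they need~\cite{HY19} to handle the discarded queries.

Our new step is to tolerate an increase by a factor of $2$, and to \emph{delete} an answer, together with all its extensions, whenever the increase is larger. The rule refers only to the original distributions, so errors do not accumulate and one union bound controls the deleted mass. The rule also applies to every tuple of queries, whether or not the verifier ever asks it. Hence no queries are discarded and no extension theorem is needed.

\section{Preliminaries}

For $S\subseteq[k]$ and $i\notin S$ we write $S+i$ for $S\cup\{i\}$. Given product sets $\cQ=\prod_{i\in[k]}Q_i$ and $\cA=\prod_{i\in[k]}A_i$, a subscript $S$ denotes restriction to the coordinates in $S$. In particular, $\cQ_\emptyset$ and $\cA_\emptyset$ are singletons. If $\mu$ is a distribution on $\cA_T$ and $S\subseteq T$, then $\mu|_S$ is its marginal on $\cA_S$, and $\mu(a_S)$ abbreviates $\mu|_S(a_S)$. The statistical distance is $\Delta(\mu,\nu)=\max_J|\mu(J)-\nu(J)|$, where $J$ ranges over events.

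\subsection{Non-signaling Games}

\begin{definition}
A \emph{$k$-player game} $\cG=(\cQ,\cA,V,\pi)$ consists of finite nonempty product sets $\cQ$ and $\cA$ of queries and answers, a distribution $\pi$ on $\cQ$, and an acceptance probability $V:\cQ\times\cA\to[0,1]$. A \emph{strategy} assigns to each $q\in\cQ$ a distribution $p_q$ on $\cA\cup\{\bot\}$. Its \emph{value} is $\E_{q\leftarrow\pi}\sum_{a\in\cA}p_q(a)V(q,a)$.
\end{definition}

\begin{definition}
A strategy is \emph{non-signaling} if there are distributions $\Sim_{S,q_S}$ on $\cA_S$ such that $p_q(a_S)=\Sim_{S,q_S}(a_S)$ for all $q\in\cQ$, $S\subseteq[k]$ and $a_S\in\cA_S$. (Such a strategy never outputs $\bot$.) It is \emph{sub-non-signaling} if the same holds with $\leq$ in place of $=$. The largest values of such strategies are denoted by $\VNS(\cG)$ and $\Vsub(\cG)$.
\end{definition}

A $k$-prover proof system and an input $x$ define a game $\cG_x$, in which $V(q,a)$ is the probability of acceptance conditioned on $q$ and $a$. The system has \emph{completeness} $c$ and \emph{non-signaling soundness} $s$ for $L$ if $\VNS(\cG_x)\geq c$ for $x\in L$ and $\VNS(\cG_x)\leq s$ for $x\notin L$. Local strategies are non-signaling, so this notion of completeness is implied by the usual one.

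\begin{definition}
A \emph{simulator family} $\sigma$ for $\cG$ consists of an arbitrary distribution $\sigma_{S,q_S}$ on $\cA_S$ for each $S\subseteq[k]$ and $q_S\in\cQ_S$. Its \emph{value} and \emph{error} are
\[
\val(\sigma)=\E_{q\leftarrow\pi}\,\E_{a\leftarrow\sigma_{[k],q}}V(q,a),
\qquad
\err(\sigma)=\E_{q\leftarrow\pi}\sum_{S\subseteq[k]}\Delta\big(\sigma_{[k],q}|_S,\ \sigma_{S,q_S}\big).
\]
\end{definition}

\subsection{Two-Player Games}

The size $|\mathcal{H}|$ of a game $\mathcal{H}$ is $|\cQ|\cdot|\cA|$. The following is the only result that we use without proof.

\begin{theorem}[{Ito~\cite[Theorem 2 and Section 3]{Ito10}}]\label{thm:ito}
There is an algorithm that is given the tables of a two-player game $\mathcal{H}$ and numbers $0\leq s<c\leq1$, with the promise that $\VNS(\mathcal{H})\leq s$ or $\VNS(\mathcal{H})\geq c$, and decides which case holds. It runs in parallel time, and hence in space, $\poly(\log|\mathcal{H}|,1/(c-s))$.
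\end{theorem}

\section{Non-Signaling Proofs with $k$ Provers and $2^{-\Omega(k\log k)}$ Soundness are in $\SPACE(\poly(n,2^k))$}

We now state the main theorem formally.

\begin{theorem}\label{thm:NS}
Suppose that $L$ has a proof system with $k=k(n)$ provers that, for all sufficiently large input lengths $n$, has completeness $1/2$ and non-signaling soundness $\frac14(2k)^{-k}$. Then $L\in\SPACE(\poly(n,2^k))$.
\end{theorem}

Its contrapositive contains the formal statement in~\cite[Theorem 4.1]{HK20}. We derive it from the rounding theorem, which is proved in Section~\ref{sec:round}.

\begin{theorem}\label{thm:round}
For every $k$-player game $\cG$ and every simulator family $\sigma$ for $\cG$,
\[
\VNS(\cG)\geq(2k)^{-k}\big(\val(\sigma)-2k\cdot\err(\sigma)\big).
\]
\end{theorem}

\subsection{From $k$ Provers to Two Provers}

Let $\eta=2^{-2k-1}$. Since $2^k\geq k+1$, we have
\begin{equation}\label{eqn:eta}
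(1-\eta)\,2^{-k}\geq 2k\eta .
\end{equation}
Given a $k$-player game $\cG$, define a two-player game $\cT(\cG)$ as follows.
\begin{itemize}
\item The verifier samples $q\leftarrow\pi$ and an independent, uniformly random $S\subseteq[k]$.
\item The first player receives $q$ and returns $a\in\cA$. The second receives $(S,q_S)$ and returns $b\in\cA$.
\item The verifier accepts with probability $\eta\, V(q,a)+(1-\eta)\,\mathbf{1}[a_S=b_S]$.
\end{itemize}

\begin{theorem}\label{thm:reduction}
For every $k$-player game $\cG$,
\[
1-\eta+\eta\,\VNS(\cG)\ \leq\ \VNS(\cT(\cG))\ \leq\ 1-\eta+\eta\,(2k)^k\,\VNS(\cG).
\]
\end{theorem}

\begin{proof}
For the lower bound, take an optimal non-signaling strategy $\{p_q\}$ for $\cG$, with marginals $\Sim_{S,q_S}$. On queries $q$ and $(S,q'_S)$, sample $a\leftarrow p_q$. If $q'_S=q_S$ set $b_S=a_S$, and otherwise sample $b_S\leftarrow\Sim_{S,q'_S}$. Fill the rest of $b$ with fixed answers. In both cases $a$ has distribution $p_q$ and $b_S$ has distribution $\Sim_{S,q'_S}$, so this strategy is non-signaling. Its value is $1-\eta+\eta\,\VNS(\cG)$.

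For the upper bound, take any non-signaling strategy for $\cT(\cG)$. Let $\sigma_{[k],q}$ be the distribution of $a$ on query $q$. For $S\neq[k]$, let $\sigma_{S,q_S}$ be the distribution of $b_S$ on query $(S,q_S)$. These are well defined because the strategy is non-signaling. Given $q$ and $S\neq[k]$, the pair $(a_S,b_S)$ is a coupling of $\sigma_{[k],q}|_S$ and $\sigma_{S,q_S}$, so $a_S\neq b_S$ with probability at least their statistical distance. The set $S=[k]$ contributes nothing to $\err(\sigma)$. Averaging over $q$ and $S$ therefore gives $\Pr[a_S\neq b_S]\geq2^{-k}\err(\sigma)$. By~\eqref{eqn:eta}, the value of the strategy is at most
\[
\eta\,\val(\sigma)+(1-\eta)\big(1-2^{-k}\err(\sigma)\big)\leq1-\eta+\eta\big(\val(\sigma)-2k\cdot\err(\sigma)\big).
\]
Now apply Theorem~\ref{thm:round}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:NS}.}
Let $x$ have sufficiently large length $n$; the finitely many shorter inputs are handled by a table. By Theorem~\ref{thm:reduction}, the non-signaling value of $\cT(\cG_x)$ is at least $1-\eta/2$ if $x\in L$, and at most $1-3\eta/4$ if $x\notin L$. The gap is $2^{-2k-3}$. The game $\cT(\cG_x)$ has size $2^{\poly(n)}$. Each entry of its tables is a rational number with $\poly(n)$ bits, computable in space $\poly(n)$ by enumerating the verifier's coins. We run the algorithm of Theorem~\ref{thm:ito}, recomputing each entry when it is read. This decides whether $x\in L$ in space $\poly(n,2^k)$. \qed

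\section{The Proof of Theorem~\ref{thm:round}}\label{sec:round}

\subsection{Formal Proof}

Fix a game $\cG$ and a simulator family $\sigma$.

\paragraph{Step 1: Deleting answers that jump.}
For $S\subseteq[k]$ and $i\notin S$, say that $(q,a)$ \emph{jumps at} $(S,i)$ if
\begin{equation}\label{eqn:jump}
\sigma_{S+i,\,q_{S+i}}(a_S)>2\,\sigma_{S,q_S}(a_S).
\end{equation}
This condition involves only $q_{S+i}$ and $a_S$. We may therefore call a pair $(q_T,a_T)$ \emph{good} if it jumps at no $(S,i)$ with $S+i\subseteq T$. Every restriction of a good pair is good, and so is the empty pair. Define
\[
f_{T,q_T}(a_T)=
\begin{cases}
(2k)^{-|T|}\,\sigma_{T,q_T}(a_T)&\text{if $(q_T,a_T)$ is good,}\\
0&\text{otherwise.}
\end{cases}
\]
Note that $f_\emptyset=1$.

\begin{claim}\label{claim:good}
If $q\leftarrow\pi$ and $a\leftarrow\sigma_{[k],q}$, then $(q,a)$ fails to be good with probability at most $2k\cdot\err(\sigma)$.
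\end{claim}

\begin{proof}
Fix $q$. Write $\sigma_T$ for $\sigma_{T,q_T}$, and let $\delta_T=\Delta(\sigma_{[k]}|_T,\sigma_T)$. For a pair $(S,i)$, let $J$ be the event that $a_S$ satisfies~\eqref{eqn:jump}. Summing~\eqref{eqn:jump} over these $a_S$ gives $2\sigma_S(J)\leq\sigma_{S+i}(J)$. Hence
\[
2\big(\sigma_{[k]}(J)-\delta_S\big)\leq2\sigma_S(J)\leq\sigma_{S+i}(J)\leq\sigma_{[k]}(J)+\delta_{S+i},
\]
which gives $\sigma_{[k]}(J)\leq2\delta_S+\delta_{S+i}$. In the sum of this bound over all $(S,i)$, each $\delta_T$ has coefficient $2(k-|T|)+|T|\leq2k$. The claim follows by a union bound and by averaging over $q$.
\end{proof}

\begin{claim}\label{claim:decay}
For every $q\in\cQ$, $S\subseteq[k]$ and $a_S\in\cA_S$,
\[
\sum_{i\notin S}\ \sum_{a_i\in A_i}f_{S+i,\,q_{S+i}}(a_S,a_i)\leq f_{S,q_S}(a_S).
\]
\end{claim}

\begin{proof}
It suffices to bound each inner sum by $f_{S,q_S}(a_S)/k$. If the inner sum is nonzero, then $(q_{S+i},(a_S,a_i))$ is good for some $a_i$. In that case $(q_S,a_S)$ is good and~\eqref{eqn:jump} fails. So the inner sum is at most
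\[
(2k)^{-|S|-1}\,\sigma_{S+i,\,q_{S+i}}(a_S)\leq(2k)^{-|S|-1}\cdot2\,\sigma_{S,q_S}(a_S)=f_{S,q_S}(a_S)/k.\qedhere
\]
\end{proof}

\paragraph{Step 2: Completing to a strategy.}
Let $\cA^*=\prod_i(A_i\cup\{*\})$, where $*$ is a new symbol. For $a_S\in\cA_S$, let $(a_S,*)$ be the tuple that equals $a_S$ on $S$ and $*$ elsewhere. Every element of $\cA^*$ has this form for exactly one pair $(S,a_S)$. For each $q\in\cQ$, define weights $P_q$ on $\cA^*$ by the equations
\begin{equation}\label{eqn:system}
\sum_{b\in\cA^*:\ b_S=a_S}P_q(b)=f_{S,q_S}(a_S)\qquad\text{for all $S\subseteq[k]$ and $a_S\in\cA_S$.}
\end{equation}
The equation for $(S,a_S)$ involves $(a_S,*)$, and otherwise only tuples with fewer stars. The system is therefore triangular and has a unique solution.

\begin{claim}\label{claim:NS}
$\{P_q\}_{q\in\cQ}$ is a non-signaling strategy with answers in $\cA^*$.
\end{claim}

\begin{proof}
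We show that $P_q(a_S,*)\geq0$ by induction on the number of stars. Every other tuple $b$ with $b_S=a_S$ has $b_i\in A_i$ for some $i\notin S$, and has non-negative weight by induction. By a union bound, \eqref{eqn:system} and Claim~\ref{claim:decay}, the total weight of these other tuples is at most
\[
\sum_{i\notin S}\ \sum_{a_i\in A_i}\ \sum_{b:\ b_{S+i}=(a_S,a_i)}P_q(b)
=\sum_{i\notin S}\ \sum_{a_i\in A_i}f_{S+i,\,q_{S+i}}(a_S,a_i)\leq f_{S,q_S}(a_S).
\]
Thus~\eqref{eqn:system} gives $P_q(a_S,*)\geq0$. The equation for $S=\emptyset$ says that the weights sum to $1$, so $P_q$ is a distribution.

Next fix $R\subseteq[k]$. The marginal $P_q|_R$ satisfies the equations~\eqref{eqn:system} for all $S\subseteq R$. They form a triangular system of the same kind on $\cA^*_R$, so they determine $P_q|_R$. Their right-hand sides depend only on $q_R$, and hence so does $P_q|_R$.
\end{proof}

Finally, let each player $i$ replace $*$ by a fixed element of $A_i$. This is a local operation, so the result is a non-signaling strategy for $\cG$. On query $q$ it outputs each $a\in\cA$ with probability at least $P_q(a)=f_{[k],q}(a)$. Using $0\leq V\leq1$ and Claim~\ref{claim:good}, we obtain
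\begin{align*}
\VNS(\cG)&\geq(2k)^{-k}\,\E_{q\leftarrow\pi}\,\E_{a\leftarrow\sigma_{[k],q}}\big[V(q,a)\cdot\mathbf{1}[(q,a)\text{ is good}]\big]\\
&\geq(2k)^{-k}\big(\val(\sigma)-2k\cdot\err(\sigma)\big).
\end{align*}
This proves Theorem~\ref{thm:round}, and completes the proof of Theorem~\ref{thm:NS}. \qed

\subsection{Sub-non-signaling Strategies and the Size of the Loss}\label{sec:tight}

The main theorem does not depend on this subsection. We first recover the technical theorem of Holden and Kalai.

\begin{corollary}\label{cor:sub}
If $\cG$ is a $k$-player game with $\Vsub(\cG)\geq1-2^{-2k-2}$, then $\VNS(\cG)\geq\frac12(2k)^{-k}$.
\end{corollary}

\begin{proof}
Let $\epsilon=2^{-2k-2}$, and take a sub-non-signaling strategy $\{p_q\}$ of value at least $1-\epsilon$. Let $\sigma_{[k],q}$ be $p_q$ with $\bot$ replaced by a fixed answer, and let $\sigma_{S,q_S}=\Sim_{S,q_S}$ for $S\neq[k]$. Both $\sigma_{[k],q}|_S$ and $\sigma_{S,q_S}$ dominate the function $a_S\mapsto p_q(a_S)$, which has total mass $1-p_q(\bot)$. Their distance is therefore at most $p_q(\bot)$, and $\E_{q\leftarrow\pi}\,p_q(\bot)\leq\epsilon$. Hence $\val(\sigma)-2k\cdot\err(\sigma)\geq1-(1+k2^{k+1})\epsilon\geq1/2$, and Theorem~\ref{thm:round} applies.
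\end{proof}

For $k\geq2$ this implies both parts of~\cite[Theorem 4.2]{HK20}, because $2^{-4k^2}$ and $k^{-6k}$ are at most $2^{-2k-2}$, while $2^{-2k^2}$ and $k^{-3k}$ are at most $\frac12(2k)^{-k}$.

The next example shows that the factor $(2k)^{-k}$ cannot be improved to $2^{-o(k\log k)}$. It builds on the idea of the three-player anticorrelation game~\cite{ARV16,LW16,HY19}, in which a query that is never asked imposes pairwise constraints that cannot all hold.

\begin{theorem}\label{thm:tight}
For every $m\geq1$ there is a game $\cG$ with $k=2m$ players such that $\Vsub(\cG)=1$ and $\VNS(\cG)\leq1/m!$.
\end{theorem}

\begin{proof}
Each query lies in $[m]$. Each answer lies in an $\mathbb{F}_2$-vector space with one basis vector $e_{ij}$ for each unordered pair of players. Call the pair $\{i,j\}$ \emph{satisfied} if $a_i+a_j=e_{ij}$. The verifier splits the players into a uniformly random sequence of disjoint pairs $M_1,\ldots,M_m$ and sends $t$ to both players of $M_t$. It accepts if every $M_t$ is satisfied.

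For $q$ in the support of $\pi$, let $p_q$ be uniform on the accepted answers. For other $q$, let it output $\bot$. On the support, $p_q|_S$ is uniform subject to the constraints of the pairs contained in $S$, so it depends only on $q_S$. This strategy is thus sub-non-signaling, and it has value $1$.

Now fix a non-signaling strategy. Let $w(M_1,\ldots,M_\ell)$ be the probability that the disjoint pairs $M_1,\ldots,M_\ell$ are all satisfied when the players of each $M_t$ receive $t$. This does not depend on the other queries. For $\ell<m$, send $\ell+1$ to all $r=2(m-\ell)$ remaining players. For any answers, the satisfied pairs among these players form a forest, since summing around a cycle would express $0$ as a sum of distinct basis vectors. So at most $r-1$ of their $\binom r2$ pairs are satisfied. For a uniformly random pair $M_{\ell+1}$ of remaining players, it follows that
\[
\E_{M_{\ell+1}}\,w(M_1,\ldots,M_{\ell+1})\leq\frac{r-1}{\binom r2}\,w(M_1,\ldots,M_\ell)=\frac{w(M_1,\ldots,M_\ell)}{m-\ell}.
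\]
Applying this for $\ell=m-1,\ldots,0$ shows that the value $\E\,w(M_1,\ldots,M_m)$ is at most $1/m!$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARV16}
R.~Arnon-Friedman, R.~Renner and T.~Vidick.
Non-signaling parallel repetition using de Finetti reductions.
\emph{IEEE Transactions on Information Theory} 62, 2016. arXiv:1411.1582.

\bibitem{BFL91}
L.~Babai, L.~Fortnow and C.~Lund.
Non-deterministic exponential time has two-prover interactive protocols.
\emph{Computational Complexity} 1, 1991.

\bibitem{BGKW88}
M.~Ben-Or, S.~Goldwasser, J.~Kilian and A.~Wigderson.
Multi-prover interactive proofs: how to remove intractability assumptions.
In \emph{STOC}, 1988.

\bibitem{CG04}
D.~Collins and N.~Gisin.
A relevant two qubit Bell inequality inequivalent to the CHSH inequality.
\emph{Journal of Physics A} 37, 2004.

\bibitem{HK20}
D.~Holden and Y.~T.~Kalai.
Non-signaling proofs with $O(\sqrt{\log n})$ provers are in PSPACE.
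In \emph{STOC}, 2020. Theorem numbers refer to arXiv:1910.02590.

\bibitem{HY19}
J.~Holmgren and L.~Yang.
The parallel repetition of non-signaling games: counterexamples and dichotomy.
In \emph{STOC}, 2019.

\bibitem{Ito10}
T.~Ito.
Polynomial-space approximation of no-signaling provers.
In \emph{ICALP}, 2010. Theorem and section numbers refer to arXiv:0908.2363.

\bibitem{IKM09}
T.~Ito, H.~Kobayashi and K.~Matsumoto.
Oracularization and two-prover one-round interactive proofs against nonlocal strategies.
In \emph{CCC}, 2009.

\bibitem{JKS20}
M.~M.~Jahanara, S.~Koroth and I.~Shinkar.
Toward probabilistic checking against non-signaling strategies with constant locality.
arXiv:2009.04892, 2020.

\bibitem{KRR16}
Y.~T.~Kalai, R.~Raz and O.~Regev.
On the space complexity of linear programming with preprocessing.
In \emph{ITCS}, 2016.

\bibitem{KRR14}
Y.~T.~Kalai, R.~Raz and R.~D.~Rothblum.
How to delegate computations: the power of no-signaling proofs.
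In \emph{STOC}, 2014.

\bibitem{LW16}
C.~Lancien and A.~Winter.
Parallel repetition and concentration for (sub-)no-signalling games via a flexible constrained de Finetti reduction.
\emph{Chicago Journal of Theoretical Computer Science}, 2016. arXiv:1506.07002.

\bibitem{PR94}
S.~Popescu and D.~Rohrlich.
Quantum nonlocality as an axiom.
\emph{Foundations of Physics} 24, 1994.

\end{thebibliography}

\end{document}
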